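\documentclass{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\mathsf{M}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\rr}{\mathsf{r}}
\newcommand{\xx}{\mathsf{x}}
\newcommand{\yy}{\mathsf{y}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\im}{\operatorname{Im}}

\title[The Penrose inequality with charge and angular momenta]{The Penrose inequality with charge and angular momenta in five dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

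\begin{document}

\begin{abstract}
We prove the sharp Penrose inequality with charge and two angular momenta for maximal, bi-axisymmetric, asymptotically flat initial data in five-dimensional minimal supergravity, which includes vacuum gravity. Suppose that the region outside the outermost minimal hypersurface is the complement of a ball. Then the normalized mass, area, charge and angular momenta satisfy
\[
\M^3-3q^2\M\ \ge\ \A^2+j_1^2+j_2^2+\frac{(q^3+j_1j_2)^2}{\A^2}
\]
on the range $\A^2\ge|q^3+j_1j_2|$, with equality exactly for the canonical slices of the sub-extremal charged Myers--Perry black holes. For uncharged data on the complement of a solid ring we prove a second inequality, whose equality cases are thin Emparan--Reall black rings. Both proofs apply the mass formula in Weyl coordinates outside an auxiliary hypersurface, which we find by solving an extremal problem for conformal maps.
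\end{abstract}

\maketitle

\section{Introduction}

Penrose's test of cosmic censorship \cite{Pen73} compares an initial data set with the stationary black hole to which it should settle. Mass can only be lost and horizon area can only grow, so the initial mass should be at least that of a stationary black hole with the same area and the same conserved quantities. In general only the charge is conserved. This leads to the Reissner--Nordstr\"om bound, which Dolmen \cite{Dol26} proved for $2$-convex data using a flow of Dong \cite{Don26}. For rotationally symmetric data the angular momenta are conserved as well, and the argument predicts a stronger bound, given by the full area--mass relation of a rotating black hole.

In five spacetime dimensions this prediction is more delicate. Stationary black holes are no longer determined by their conserved quantities, since the Myers--Perry solutions \cite{MP86} coexist with black rings \cite{ER02}, and some of them fail to minimize mass even locally \cite{FMR11}. We prove the predicted inequality for maximal data with the topology of Myers--Perry, with charge and both angular momenta. For the topology of a black ring we show that the optimal solution changes once the rotation is fast enough.

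\subsection*{Conventions and notation.}
Write points of $\mathbb{C}^2$ as $(x_1e^{i\phi_1},x_2e^{i\phi_2})$, and set $r^2=x_1^2+x_2^2$ and $\eta_i=\partial_{\phi_i}$. Let $M=\mathbb{C}^2\setminus\mathcal{O}$, with the complex orientation, and let $\Sigma=\partial M$. We say that $M$ has \emph{spherical type} if $\mathcal{O}$ is the open unit ball, and \emph{ring type} if $\mathcal{O}$ is a round tubular neighborhood of the circle $\{x_1=1,\ x_2=0\}$. Thus $\Sigma$ is $S^3$ or $S^1\times S^2$.

A \emph{bi-axisymmetric initial data set} $(M,g,k;E,B)$ consists of a Riemannian metric $g$, a symmetric $2$-tensor $k$, a vector field $E$ and a $2$-form $B$, all smooth up to $\Sigma$ and invariant under $\eta_1,\eta_2$. We impose the Maxwell constraints of minimal supergravity,
\begin{equation}\label{eq:maxwell}
dB=0,\qquad d\star E^\flat=\tfrac1{\sqrt3}\,B\wedge B .
\end{equation}
With $|B|^2=\frac12B_{ab}B^{ab}$, the densities $\mu,J$ of the remaining matter are defined by
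\begin{equation}\label{eq:constraints}
\begin{split}
16\pi\mu&=R+(\tr_gk)^2-|k|^2-\tfrac12\big(|E|^2+|B|^2\big),\\
8\pi J&=\dv_g\big(k-(\tr_gk)g\big)-\tfrac12\iota_EB .
\end{split}
\end{equation}
The data are \emph{asymptotically flat} if $\mu$ is integrable and, for some $\tau\in(1,2)$,
\[
g-\delta=O_2(r^{-\tau}),\qquad |k|=O(r^{-1-\tau}),\qquad |E|+|B|=O(r^{-3}).
\]
We call them \emph{admissible} if, in addition,
\begin{equation}\label{eq:hyp}
\tr_gk=0,\qquad \mu\ge0,\qquad J(\eta_1)=J(\eta_2)=0,
\end{equation}
and $\Sigma$ is minimal and has less area than every other hypersurface enclosing it. The last property holds whenever $\Sigma$ is the outermost minimal hypersurface. The condition $J(\eta_i)=0$ says that the remaining matter carries no angular momentum.

If $m$ is the ADM mass, we use the normalized quantities
\[
\M=\frac{8m}{3\pi},\qquad \A=\frac{|\Sigma|}{2\pi^2},\qquad
j_i=\frac1{2\pi^2}\int_{S_\infty}k(\eta_i,\nu),\qquad
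q=\frac1{4\sqrt3\,\pi^2}\int_{S_\infty}\langle E,\nu\rangle .
\]
The ADM angular momenta are $\pi j_i/4$. The stationary solutions named below and their canonical slices are recalled in Section~\ref{sec:prelim}.

\begin{theorem}\label{thm:main}
Let $(M,g,k;E,B)$ be admissible and of spherical type, with $\A^2\ge|q^3+j_1j_2|$. Then $\M\ge2|q|$ and
\begin{equation}\label{eq:main}
\M^3-3q^2\M\ \ge\ \A^2+j_1^2+j_2^2+\frac{(q^3+j_1j_2)^2}{\A^2}.
\end{equation}
Equality holds in \eqref{eq:main} if and only if the data are isometric to the canonical slice of a sub-extremal charged Myers--Perry black hole.
\end{theorem}

\begin{theorem}\label{thm:ring}
Let $(M,g,k)$ be admissible and of ring type, with $E=B=0$. If $j_1^2<8\A^2$, then $\M^3>\A^2+j_1^2$. If $j_1^2\ge8\A^2$, then
\begin{equation}\label{eq:ring}
\M^3\ \ge\ \frac{(1+t)^2}{t(1-t)}\,\A^2,\qquad\text{where } t\in[\tfrac12,1)\text{ solves }\ t(1-t)^2=\frac{\A^2}{j_1^2}.
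\end{equation}
Equality holds in \eqref{eq:ring} if and only if the data are isometric to the canonical slice of the thin Emparan--Reall black ring with this area and angular momentum.
\end{theorem}

\begin{remark}\label{rmk:range}
The condition $\A^2\ge|q^3+j_1j_2|$ describes the range on which the right side of \eqref{eq:main} increases with $\A$. In vacuum it is automatic, by Hollands' area inequality \cite{Hol12}. If it fails, our proof gives \eqref{eq:main} with $\A^2$ replaced by $|q^3+j_1j_2|$.
\end{remark}

\begin{remark}
For $j_1^2>8\A^2$ the thin black rings violate \eqref{eq:main}, so Theorem~\ref{thm:main} needs a topological hypothesis. For uncharged data of either type, the two theorems together say that the largest horizon area compatible with a given mass and a given $j_1$ is that of a singly spinning Myers--Perry black hole or of an Emparan--Reall ring.
\end{remark}

\begin{remark}
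We do not treat non-maximal data. Theorem~\ref{thm:ring} allows any value of $j_2$ but does not use it, and we do not determine the optimal bound for rings with prescribed $j_2\neq0$.
\end{remark}

Without charge and rotation, \eqref{eq:main} is a case of the Riemannian Penrose inequality of Bray--Lee \cite{BL09}. Inequalities with angular momentum begin with Dain's bound by the mass of extreme Kerr \cite{Dai08}, which Schoen--Zhou \cite{SZ13} derived from the convexity of a harmonic map energy. Chru\'sciel--Nguyen \cite{CN11} and Khuri--Sokolowsky--Weinstein \cite{KSW19} adapted this method to data with a minimal boundary. The recent preprints \cite{OAI26a,OAI26b} give proofs of the spacetime Penrose inequality without rotation in all dimensions, and of the Kerr--Newman inequality for axisymmetric electrovacuum data in $3+1$ dimensions. We do not use these two results.

In $4+1$ dimensions, mass formulas on the orbit space go back to Gibbons--Holzegel \cite{GH06}. Alaee--Khuri--Kunduri proved lower bounds for the mass in terms of charge and angular momenta which are attained by extremal solutions and do not involve the area \cite{AKK16,AKK17a,AKK17b}. Khuri--Kunduri \cite{KK} proved the spacetime Penrose inequality for data of cohomogeneity one. The closest earlier result is the Penrose-type inequality of Alaee--Kunduri \cite{AK23} for uncharged data of spherical type. As in \cite{KSW19}, its right side involves an auxiliary stationary solution and a horizon integral, both defined through Weyl coordinates, so it is not a bound in terms of $|\Sigma|$. To our knowledge, Theorems~\ref{thm:main} and~\ref{thm:ring} are new even in vacuum.

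We describe the proof for spherical type. The orbit space carries a metric in which the length of a curve is proportional to the area of the hypersurface it sweeps out. Map the region outside such a curve conformally onto a half-plane, so that the curve becomes an interval $[-\ell,\ell]$, and let $e^{\lambda}$ be the conformal factor. The convexity argument gives
\begin{equation}\label{eq:intro}
\M\ \ge\ \M_0+\frac43\int_{-\ell}^{\ell}\Big(\lambda-\log\frac{\A_0}{4\ell}\Big)\,dz ,
\end{equation}
where $\M_0,\A_0$ belong to the stationary solution with the same $\ell,q,j_1,j_2$. Taking the curve to be $\Sigma$, as in \cite{KSW19,AK23}, has two defects. The value of $\ell$ need not be the one for which $\A_0=\A$, and Jensen's inequality bounds $\int\lambda$ in terms of the area from above, whereas a lower bound is needed.

Our starting observation is that \eqref{eq:intro} does not involve the mean curvature of the inner boundary, so the curve may be chosen freely. We attach a cylinder behind $\Sigma$ and show that for \emph{every} $\ell>0$ there is a curve, possibly irregular, on which $e^\lambda\ge\A/4\ell$ pointwise. It is found by pushing a curve outward from deep in the cylinder while keeping this lower bound. If the process stopped before reaching the prescribed $\ell$, it would produce a hypersurface with less area than $\Sigma$. The construction is in the spirit of Beurling's solution of a free boundary problem for conformal maps \cite{Beu53}. For ring type there is a second conformal modulus, and we compare with black rings that have a conical singularity.

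\subsection*{Outline of the paper.}
Section~\ref{sec:prelim} reduces the data to the orbit space and lists the stationary models. Section~\ref{sec:smooth} proves the mass comparison outside a smooth curve. Section~\ref{sec:weak} constructs the curve and approximates it by smooth ones. Section~\ref{sec:proof} proves both theorems, including the cases of equality.

\section{Preliminaries}\label{sec:prelim}

\subsection*{The orbit space and the potentials.}
Let $Q=M/T^2$, a region in the quadrant $\{x_1,x_2\ge0\}$. Away from the axes,
\[
g=h+G_{ij}\theta^i\theta^j,\qquad G_{ij}=g(\eta_i,\eta_j),
\]
where $h$ is a metric on $Q$ and the $\theta^i$ are connection forms. Regard $Q$ as part of the real plane $\mathbb{R}^2\subset\mathbb{C}^2$. Then $h^{-1}$ is a block of $g^{-1}$ in Cartesian coordinates. Hence $h$ extends smoothly to $M\cap\mathbb{R}^2$, is invariant under reflection in both axes, and equals $\delta+O_2(r^{-\tau})$. Likewise $G_{ij}=x_ix_j\Gamma_{ij}$, where $\Gamma$ is smooth and positive definite. Rotational invariance gives
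\begin{equation}\label{eq:axisreg}
\Gamma_{12}=h_{12}=0,\qquad \Gamma_{ii}=h_{ii}\qquad\text{on }\{x_i=0\}.
\end{equation}
A curve in $Q$ sweeps out a hypersurface whose area is $4\pi^2$ times its length in the metric $\hat h=(\det G)\,h$. In particular $\Sigma$ has length $L:=\A/2$.

We recall the potentials of \cite{AKK17a}. The function $B(\eta_1,\eta_2)$ is constant and vanishes on the axes, so it is zero. Since $M$ is simply connected, there are invariant functions $\psi_i$ with $d\psi_i=\iota_{\eta_i}B$ and $\psi_i=0$ on $\{x_i=0\}$. For ring type we always assume $E=B=0$ and take $\psi_i=0$. Set
\[
\Upsilon=\iota_{\eta_1}\iota_{\eta_2}\star E^\flat,\qquad
\Theta_i=-2\,\iota_{\eta_1}\iota_{\eta_2}\star k(\eta_i,\cdot),\qquad
\Omega=\psi_1d\psi_2-\psi_2d\psi_1 .
\]
By \eqref{eq:maxwell}--\eqref{eq:hyp} we have $d\Upsilon=\frac2{\sqrt3}d\psi_1\wedge d\psi_2$ and $d\Theta_i=d\psi_i\wedge\Upsilon$. So there are invariant functions $\chi,v_1,v_2$ with
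\begin{equation}\label{eq:potentials}
\Upsilon=d\chi+\tfrac1{\sqrt3}\Omega,\qquad
\Theta_i=dv_i+\psi_i\big(d\chi+\tfrac1{3\sqrt3}\Omega\big).
\end{equation}
The axes form two components of $\partial Q\setminus\Sigma$, and $\chi,v_i$ are constant on each. We normalize them to vanish on the component containing the far end of $\{x_2=0\}$. Integrate \eqref{eq:potentials} over a large quarter circle, on which $\psi_i=O(r^{-1})$ and $\int|d\chi|=O(1)$. This shows that the values of $\chi,v_1,v_2$ on the other component are universal multiples of $q,j_1,j_2$.

Let $\mathcal{X}$ be the space of tuples $(G,\psi_1,\psi_2,\chi,v_1,v_2)$ with $G$ positive definite, with the metric
\begin{equation}\label{eq:target}
\frac{(d\log\det G)^2}{8}+\frac{\tr\big((G^{-1}dG)^2\big)}{8}
+\frac{G^{ij}d\psi_id\psi_j}{4}+\frac{\Upsilon^2+G^{ij}\Theta_i\Theta_j}{4\det G},
\end{equation}
where $\Upsilon,\Theta_i$ stand for the right sides of \eqref{eq:potentials}. This is the symmetric space $G_{2(2)}/SO(4)$, which is complete, simply connected and of nonpositive curvature \cite{TYI09,AKK17a}. Translations of $\chi,v_1,v_2$ are isometries, and so are the maps
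\[
T_{s_1,s_2}:(G_{ij},\psi_i,\chi,v_i)\mapsto(s_is_jG_{ij},\ s_i\psi_i,\ s_1s_2\chi,\ s_is_1s_2v_i),\qquad s_1s_2\ne0 .
\]
For spherical type we define $\Phi=(G,\psi_1,\psi_2,\chi,v_1,v_2)$. For ring type we discard the second rotation and define
\begin{equation}\label{eq:ringPhi}
\Phi=\big(\operatorname{diag}(G_{11},\det G/G_{11}),\,0,\,0,\,0,\,v_1,\,0\big).
\end{equation}

\begin{lemma}\label{lem:reduction}
In a conformal coordinate $\xi$ with $\hat h=e^{2\lambda}|d\xi|^2$,
\begin{equation}\label{eq:reduced}
-\Delta\lambda=|\nabla\Phi|^2+\RR,\qquad \RR\ge0,
\end{equation}
where $\Delta$ and $\nabla$ are Euclidean. If $\RR\equiv0$, then $(\hat h,\Phi)$ determines the initial data up to equivariant isometry.
\end{lemma}

\begin{proof}
Write $h=e^{2\sigma}|d\xi|^2$, so that $\lambda=\sigma+\frac12\log\det G$. The scalar curvature formula for a torus bundle reads
\begin{equation}\label{eq:KK}
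-\Delta\lambda=\tfrac18|\nabla\log\det G|^2+\tfrac18\tr\big((G^{-1}\nabla G)^2\big)
+e^{2\sigma}\Big(\tfrac12R+\tfrac14G_{ij}\langle d\theta^i,d\theta^j\rangle\Big).
\end{equation}
Here $\frac12R=8\pi\mu+\frac12|k|^2+\frac14|E|^2+\frac14|B|^2$. Decompose these tensors into horizontal and vertical parts. The mixed parts of $k$ and $B$ and the horizontal part of $E$ contribute exactly the last two terms of \eqref{eq:target}. Everything else is nonnegative. Passing to \eqref{eq:ringPhi} only drops positive multiples of $|\nabla(G_{12}/G_{11})|^2$ and $|\Theta_2-(G_{12}/G_{11})\Theta_1|^2$.

If $\RR\equiv0$, all of these nonnegative terms vanish. For ring type $G_{12}/G_{11}$ is then constant and vanishes on $\{x_2=0\}$, so $G_{12}=0$ and $\Theta_2=0$. For either type the $\theta^i$ are closed, hence equal to $d\phi_i$ after a change of the angular coordinates, and $k,E,B$ are recovered from $d\Phi$.
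\end{proof}

\subsection*{Extension behind the horizon.}
The hypersurface $\Sigma$ is stable. Let $\varphi>0$ be a first eigenfunction of its stability operator. It is invariant and satisfies $-\Delta_\Sigma\varphi\ge(|II|^2+\Ric(\nu,\nu))\varphi$. As in \cite{MS15}, attach to $M$ the cylinder $(-\infty,0]\times\Sigma$ with metric $\varphi^2dy^2+g_\Sigma$. By the Gauss equation its scalar curvature is
\[
R_\Sigma-2\varphi^{-1}\Delta_\Sigma\varphi\ \ge\ R_\Sigma+2|II|^2+2\Ric(\nu,\nu)\ \ge\ R|_\Sigma .
\]
Extend the potentials to be independent of $y$. This does not increase the last two terms of \eqref{eq:target}, so \eqref{eq:KK} gives \eqref{eq:reduced} on the cylinder too.

The orbit space of the cylinder is conformal to a flat half-strip. Solving the Cauchy--Riemann equations formally along $\Sigma$ and applying Borel's lemma, we extend its flat coordinates to reflection-symmetric collar coordinates on $Q$ which are conformal to infinite order at $\Sigma$. The conformal structure of the extended orbit space $\hat Q$ is then smooth, and the metric is continuous and smooth up to $\Sigma$ from each side.

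After the inversion $x\mapsto1/x$ of $x=x_1+ix_2$, the Beltrami coefficient of $h$ is of class $C^{1,\tau-1}$ and vanishes at the origin. So there is an isothermal coordinate of class $C^{2,\tau-1}$ commuting with the reflections. It is odd, and hence has no quadratic term. Inverting back, we get an isothermal coordinate near infinity of the form
\begin{equation}\label{eq:isothermal}
\tilde x=x+O_2(r^{1-\tau}).
\end{equation}

Add to $\hat Q$ one point for each end. Use as charts $\tilde x^{-2}$ at infinity, an exponential of the flat coordinate at the cylindrical end, and the square of an isothermal coordinate at the corner $x_1=x_2=0$, if present. The result is a compact bordered Riemann surface homeomorphic to a disc. Let $\HH$ be the open upper half-plane. The Riemann mapping theorem and Schwarz reflection give a conformal coordinate
\[
\xi:\hat Q\to\overline{\HH}\setminus\{0\},\qquad \xi=\tfrac12\tilde x^2+O(1)\ \text{ at infinity},
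\]
which sends the cylindrical end to $0$. From now on $\lambda$ refers to this coordinate. We record its properties.

\begin{enumerate}[I)]
\item There is $\xi_c\le0$ such that $\eta_1$ vanishes on $(-\infty,\xi_c)$ and $\eta_2$ on $(\xi_c,\infty)\setminus\{0\}$. For spherical type $\xi_c=0$, and for ring type $\xi_c<0$ is the corner.
\item In $\HH$, $\Phi$ is locally Lipschitz, $\lambda$ is locally $C^{1,1}$, and \eqref{eq:reduced} holds almost everywhere. Indeed, $\Sigma$ is an $\hat h$-geodesic from both sides, so the normal derivatives of $\lambda$ agree there. In particular $\lambda$ is superharmonic.
\item The function $e^\lambda$ is continuous on $\overline\HH\setminus\{0\}$, and $(\im\xi)|\nabla\lambda|$ is bounded on compact subsets of $\overline\HH\setminus\{0\}$. Near $0$ we have $e^\lambda\ge c_0|\xi|^{-2}\im\xi$ for some $c_0>0$. These follow from $\det G=x_1^2x_2^2\det\Gamma$ and its analogue on the half-strip. Near the corner, $e^\lambda$ is $|\xi-\xi_c|^{-1/2}\im\xi$ times a positive smooth function of $\sqrt{\xi-\xi_c}$.
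\item Every path in $\overline\HH\setminus\{0\}$ from the negative to the positive real axis has $\hat h$-length at least $L$, and a path of length $L$ does not meet the interior of $Q$. Indeed, collapsing the cylinder onto $\Sigma$ does not increase length, and the resulting path sweeps out a cycle in $M$ homologous to $\Sigma$.
\end{enumerate}

\subsection*{Behavior at the axes and at infinity.}
Write $G_{ii}=e^{2u_i}$ and $u=u_1+\frac12u_2$. On the fixed set of $T_{-1,1}$, the metric \eqref{eq:target} is
\[
\big(du^2+\tfrac14e^{-4u}dv_1^2\big)+\big(\tfrac34du_2^2+\tfrac14e^{-2u_2}d\psi_2^2\big).
\]
Hence $\mathcal{P}=\{G_{12}=\psi_1=\chi=v_1=v_2=0\}$ is totally geodesic in $\mathcal{X}$. It is the product of a line, with coordinate $u$, and a hyperbolic plane. In the next two lemmas we first translate $\chi,v_1,v_2$ so that they vanish on the nearest axis.

\begin{lemma}\label{lem:axis}
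Near each point of the axes, $T_{1/|\eta_1|,1/|\eta_2|}\Phi$ stays in a compact set, and $|d\Phi|_h$ is at most a constant divided by the distance to the axes.

Suppose that only $\eta_1$ vanishes at the point, and let $z+i\rho$ be a conformal coordinate near it in which the axis is $\{\rho=0\}$. Let $e^{\tilde\lambda}$ be the conformal factor of $\hat h$ in this coordinate. As $\rho\to0$, the point $T_{1/\rho,1}\Phi$ converges to a point of $\mathcal{P}$ at which
\begin{equation}\label{eq:nocone}
2u=\lim_{\rho\to0}(\tilde\lambda-\log\rho),
\end{equation}
and $dT_{1/\rho,1}(\rho\,\partial_\rho\Phi)$ converges to $\partial_u$. The same holds with the indices exchanged.
\end{lemma}

\begin{proof}
By the definitions,
\begin{equation}\label{eq:potbounds}
|d\psi_i|\le|\eta_i||B|,\qquad|\Upsilon|\le|\eta_1||\eta_2||E|,\qquad|\Theta_i|\le2|\eta_i||\eta_1||\eta_2||k|.
\end{equation}
On the cylinder these hold with the right sides evaluated on $\Sigma$. Where only $\eta_1$ vanishes, integration from the axis gives $\psi_1,\chi,v_2=O(\rho^2)$ and $v_1=O(\rho^3)$, and \eqref{eq:axisreg} gives $G_{12}=O(\rho^2)$. At the corner the only potential is $v_1=O(|\eta_1|^2|\eta_2|)$. The last two terms of \eqref{eq:target} make a bounded contribution to $|d\Phi|_h^2$. Together with $G_{ij}=x_ix_j\Gamma_{ij}$, this gives every claim except \eqref{eq:nocone}.

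If $h=e^{2\sigma}(dz^2+d\rho^2)$, then \eqref{eq:axisreg} says that $|\eta_1|/\rho\to e^\sigma$. So the limit point has $u_1=\sigma$, and $\tilde\lambda-\log\rho\to\sigma+u_1+u_2=2u$.
\end{proof}

\begin{lemma}\label{lem:infinity}
Let $\zeta=z+i\rho$ be a conformal coordinate near infinity which is real on the axes and asymptotic to $\frac12x^2$. Redefine $x=x_1+ix_2=\sqrt{2\zeta}$ and $r=|x|$, so that $\rho=x_1x_2$. Write $h=e^{2\sigma}|dx|^2$ and $\det G=\rho^2e^{2\beta}$. Then $\sigma,\beta=O_1(r^{-\tau})$,
\[
T_{1/x_1,1/x_2}\Phi=(I,0)+O(r^{-\tau}),\qquad \partial_r\Phi=r^{-1}Z+O(r^{-1-\tau}),
\]
where $Z$ is the gradient on $\mathcal{X}$ of $\frac34\log\det G$, and
\begin{equation}\label{eq:mass}
\frac34\M=\lim_{r\to\infty}\int_{|x|=r}\rho\Big(-\partial_r(\sigma+\beta)+\frac{2\sigma-\beta}{r}\Big)|dx| .
\end{equation}
\end{lemma}

\begin{proof}
By Schwarz reflection, $\zeta$ is a Laurent series in $\tilde x^2$ near infinity. By \eqref{eq:isothermal} and reflection symmetry, the new coordinates $x_ie^{i\phi_i}$ therefore differ from the old ones by $O_2(r^{1-\tau})$. So $g-\delta=O_1(r^{-\tau})$ in the new chart, and the ADM mass may be computed in it \cite{Bar86}.

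Integrating \eqref{eq:potbounds} along circles from the axes gives $\psi_i=O(x_i^2r^{-3})$, then $\chi=O(x_1x_2r^{-2})$, and then $v_i=O(x_ix_1x_2r^{-\tau})$. The vector $Z$ has $G$-component $2G$ and no other component. The estimates for $\Phi$ follow.

Up to quadratic terms, which do not contribute in the limit because $\tau>1$,
\[
\big(\dv_\delta g\big)(\partial_r)=2\partial_r\sigma+\frac{4\sigma-2\beta}{r},\qquad \partial_r\tr_\delta g=4\partial_r\sigma+2\partial_r\beta .
\]
The Euclidean area element, integrated over the torus, is $4\pi^2\rho\,|dx|$. Inserting these into the ADM integral, with its factor $1/16\pi$, gives \eqref{eq:mass}.
\end{proof}

\subsection*{The stationary models.}
For each of the following spacetimes, the \emph{canonical slice} is $\{\mathsf t=0\}$, completed by the bifurcation surface of the horizon.

The \emph{charged Myers--Perry} solutions of minimal supergravity \cite{CY96}, in the form given in \cite{CCLP05}, have gauge potential $\sqrt3\,qS^{-1}(d\mathsf t-\alpha_1)$ and metric
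\begin{multline*}
-d\mathsf t^2-\frac{2q}{S}(d\mathsf t-\alpha_1)\alpha_2+\frac{\M_0S-q^2}{S^2}(d\mathsf t-\alpha_1)^2
+S\Big(\frac{\rr^2d\rr^2}{D}+d\vartheta^2\Big)\\
+(\rr^2+a_1^2)\cos^2\!\vartheta\,d\phi_1^2+(\rr^2+a_2^2)\sin^2\!\vartheta\,d\phi_2^2 .
\end{multline*}
Here $\alpha_1=a_1\cos^2\!\vartheta\,d\phi_1+a_2\sin^2\!\vartheta\,d\phi_2$, the form $\alpha_2$ is obtained by exchanging $a_1$ and $a_2$, and
\[
S=\rr^2+a_1^2\sin^2\!\vartheta+a_2^2\cos^2\!\vartheta,\qquad
D=\rr^4-(\M_0-a_1^2-a_2^2)\rr^2+(a_1a_2+q)^2 .
\]
The mass is $\M_0$, the charge is $q$, and $j_1\pm j_2=(\M_0\pm q)(a_1\pm a_2)$.

Fix $q,j_1,j_2$. The two functions
\[
N_\pm(\M_0)=\M_0^3-3q^2\M_0\mp2q^3-(j_1\pm j_2)^2
\]
increase on $[2|q|,\infty)$, and one of them is nonpositive at $2|q|$. Let $\M_*\ge2|q|$ be the zero of $\min(N_+,N_-)$. The sub-extremal solutions are those with $\M_0>\M_*$. For them put
\[
n_\pm=\frac{\sqrt{N_\pm}}{\M_0\pm q}=\Big(\M_0\mp2q-\frac{(j_1\pm j_2)^2}{(\M_0\pm q)^2}\Big)^{1/2},\qquad \rr_\pm=\frac{n_-\pm n_+}2 .
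\]
Then $D=(\rr^2-\rr_+^2)(\rr^2-\rr_-^2)$, and the horizon $\rr=\rr_+$ has $2\A_0=\sqrt{N_+}+\sqrt{N_-}$. Since $N_--N_+=4(q^3+j_1j_2)$, the pair $(\M_0,\A_0)$ satisfies \eqref{eq:main} with equality. Moreover,
\begin{equation}\label{eq:MPdet}
\frac{S\det G}{\cos^2\!\vartheta\sin^2\!\vartheta}=SD+\M_0(\rr^2+a_1^2)(\rr^2+a_2^2)-q^2(\rr^2+a_1^2+a_2^2).
\end{equation}
The right side equals $\A_0^2$ at $\rr_+$ and increases strictly for $\rr>\rr_+$. So the canonical slice is spacelike, and its spheres $\rr>\rr_+$ are mean convex. The Weyl coordinates are
\[
\rho=\tfrac12\sqrt D\sin2\vartheta,\qquad z=\tfrac14(2\rr^2-\rr_+^2-\rr_-^2)\cos2\vartheta,
\]
and the horizon is the interval $[-\ell,\ell]$ with $\ell=n_+n_-/4$. As $\M_0$ increases from $\M_*$ to $\infty$, $\ell$ increases from $0$ to $\infty$ and $\A_0$ increases from $\A_*:=|q^3+j_1j_2|^{1/2}$ to $\infty$. For these models we set $\dd=\gamma=0$.

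The \emph{black rings} \cite{ER02,ER06} are the vacuum metrics
\begin{multline*}
-\frac{F(\yy)}{F(\xx)}\Big(d\mathsf t-C_0R_0\frac{1+\yy}{F(\yy)}\varkappa\,d\phi_1\Big)^2\\
+\frac{R_0^2F(\xx)}{(\xx-\yy)^2}\Big(-\frac{U(\yy)}{F(\yy)}\varkappa^2d\phi_1^2-\frac{d\yy^2}{U(\yy)}+\frac{d\xx^2}{U(\xx)}+\frac{U(\xx)}{F(\xx)}\varkappa^2d\phi_2^2\Big)
\end{multline*}
on $|\xx|\le1$, $-1/c<\yy\le-1$. Here $0<c\le b<1$, and
\[
F(\xx)=1+b\xx,\quad U(\xx)=(1-\xx^2)(1+c\xx),\quad C_0^2=\frac{b(b-c)(1+b)}{1-b},\quad \varkappa=\frac{\sqrt{1-b}}{1-c}.
\]
The canonical slice is spacelike for all these parameters, because
\[
G_{11}=\frac{\varkappa^2R_0^2|1+\yy|}{F(\xx)}\Big[b^2+C_0^2-bc\yy+\frac{(1-\yy)(1+c\yy)}{\xx-\yy}\Big(b+\frac{F(\xx)}{\xx-\yy}\Big)\Big].
\]
We use parameters $0<\dd<s\le p$, defined by
\[
b=\frac{p-\dd}{p+\dd},\qquad c=\frac{s-\dd}{s+\dd},\qquad R_0^2=\frac{2\dd(p+\dd)}{s+\dd}.
\]
The Weyl coordinates \cite{Har04} are
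\[
\rho=(s+\dd)\frac{\sqrt{-U(\xx)U(\yy)}}{(\xx-\yy)^2},\qquad z=(s+\dd)\frac{(\xx\yy-1)\big(2+c(\xx+\yy)\big)}{2(\xx-\yy)^2}.
\]
The horizon is $[-\ell,\ell]$ with $2\ell=s-\dd$. The disc $\{\xx=1\}$ is the interval $[-\ell-\dd,-\ell]$, and the cone angle along it is $2\pi e^{-\gamma}$ for a constant $\gamma$. The formulas of \cite{ER06} become
\begin{equation}\label{eq:ringdata}
\begin{gathered}
\M_0=2(p-\dd),\qquad j_1^2=8p(p-\dd)(p-s),\qquad j_2=0,\\
\A_0^2=\frac{8p(p-\dd)(s-\dd)^3}{s^2},\qquad e^{2\gamma}=\frac{p\dd}{s^2},
\end{gathered}
\end{equation}
and the sign of $C_0$ fixes the sign of $j_1$. So for given $j_1$ there is exactly one model for each $\ell,\dd>0$, and it depends continuously on $(\ell,\dd)$. The Emparan--Reall rings are those with $\gamma=0$, and they are called \emph{thin} when $\dd/s>1/3$. At $\dd=0$, the expressions for $\M_0,j_1,\A_0,\ell$ are those of the Myers--Perry solution with $q=j_2=0$, which we take as the model in that case.

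Every canonical slice above is maximal and asymptotically flat, and is smooth up to its horizon except for the cone angle. Let $(\lambda_0,\Phi_0)$ be its reduction in the Weyl coordinate $\zeta=z+i\rho$. The field equations of stationary bi-axisymmetric solutions \cite{TYI09,AKK17a} say that
\begin{equation}\label{eq:model}
-\Delta\lambda_0=|\nabla\Phi_0|^2,\qquad \dv(\rho\nabla\Phi_0)=0,
\end{equation}
where the divergence uses the connection of $\mathcal{X}$. From the explicit metrics,
\begin{equation}\label{eq:modelhorizon}
e^{\lambda_0}=\frac{\A_0}{4\ell}\qquad\text{on }(-\ell,\ell).
\end{equation}
The square roots of $\zeta\mp\ell$, and of $\zeta+\ell+\dd$ if $\dd>0$, are smooth isothermal coordinates at the two poles of the horizon and at the corner. Lemmas~\ref{lem:axis} and~\ref{lem:infinity} apply to the models, with one change. On the disc of a black ring we have $|\eta_2|/\rho\to e^{\sigma-\gamma}$, so the left side of \eqref{eq:nocone} becomes $2u+\gamma$.

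\section{Mass comparison outside a smooth curve}\label{sec:smooth}

\subsection{Exterior maps}
An \emph{exterior map} is a univalent function $f:\mathbb{C}\setminus[-\ell,\ell]\to\mathbb{C}$, for a specified $\ell=\ell(f)>0$, which omits a neighborhood of $0$ and satisfies
\[
f(\bar\zeta)=\overline{f(\zeta)},\qquad f(\zeta)=\zeta+O(1)\ \text{ as }\zeta\to\infty .
\]
It maps $\HH$ into $\HH$, the ray $(\ell,\infty)$ into the positive axis, and the ray $(-\infty,-\ell)$ into the negative axis. We regard $\zeta=z+i\rho$ as a Weyl coordinate on the region $f(\HH)\subset\hat Q$, and we pull back the data:
\[
\lambda_f=\lambda\circ f+\log|f'|,\qquad \Phi_f=\Phi\circ f,\qquad \RR_f=|f'|^2\,\RR\circ f .
\]
These satisfy \eqref{eq:reduced}. The position of the corner is recorded by
\[
\dd(f)=\inf\{a>0: f(-\ell-a)<\xi_c\},
\]
which is always $0$ for spherical type.

We write $f_n\to f$ if $\ell(f_n)\to\ell(f)$ and the maps converge locally uniformly. Since $f$ is strictly increasing on $(-\infty,-\ell)$, the function $\dd$ is continuous. The Nevanlinna representation $f(\zeta)=\zeta+\mathrm{const}+\int(z-\zeta)^{-1}d\nu(z)$, with $\nu\ge0$ supported in $[-\ell,\ell]$, shows that $f'\ge1$ on the two rays. Hence
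\begin{equation}\label{eq:dbound}
0\le\dd(f)\le|\xi_c| .
\end{equation}

We call $f$ \emph{regular} if $\omega\mapsto f(\ell\cosh\omega)$, defined for $\operatorname{Re}\omega>0$, extends univalently across the imaginary axis of $\mathbb{C}/2\pi i\mathbb{Z}$, and if $f(-\ell)\ne\xi_c$. Then $f(\HH)$ is the exterior of an analytic arc which meets the axes orthogonally and avoids the corner.

\subsection{The comparison inequality}
Given $f$, let $(\lambda_0,\Phi_0)$ be the model with the same $\ell$ and $\dd$. For spherical type it is to have the same $q,j_1,j_2$ as the data. For ring type it is to have the same $j_1$, and $q=j_2=0$. Then, on each piece of the real axis outside $[-\ell,\ell]$, the same Killing field vanishes for $\Phi_f$ and for $\Phi_0$, and their potentials $\chi,v_1,v_2$ have the same values. Define
\[
w=\lambda_f-\lambda_0,\qquad V=\exp_{\Phi_0}^{-1}\Phi_f .
\]

\begin{proposition}\label{prop:comparison}
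If $f$ is regular, then
\begin{equation}\label{eq:comparison}
\frac34(\M-\M_0)+\gamma\dd\ \ge\ \int_{-\ell}^{\ell}w\,dz+\int_\HH\rho\Big(\big|\nabla|V|\big|^2+\RR_f\Big)\,dz\,d\rho .
\end{equation}
\end{proposition}

\begin{proof}
We use the convexity argument of \cite{SZ13} pointwise. Let $Y$ be the derivative of $\exp_{\Phi_0}(aV)$ with respect to $z$ or $\rho$, and write $\partial$ for that derivative. As a function of $a\in[0,1]$, $Y$ is a Jacobi field. Since $\mathcal{X}$ has nonpositive curvature, $(|Y|^2)''\ge2|Y'|^2\ge2(\partial|V|)^2$. Taylor's formula gives, almost everywhere,
\[
|\nabla\Phi_f|^2\ \ge\ |\nabla\Phi_0|^2+2\langle\nabla\Phi_0,\nabla V\rangle+\big|\nabla|V|\big|^2 .
\]
Consider the locally Lipschitz vector field
\[
W=w\nabla\rho-\rho\nabla w-2\rho\langle V,\nabla\Phi_0\rangle .
\]
By \eqref{eq:reduced} and \eqref{eq:model},
\begin{equation}\label{eq:divW}
\dv W=-\rho\Delta w-2\rho\langle\nabla V,\nabla\Phi_0\rangle\ \ge\ \rho\Big(\big|\nabla|V|\big|^2+\RR_f\Big).
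\end{equation}
We integrate over the part of a large half-disc lying above the line $\rho=\varepsilon$. We let $\varepsilon\to0$ and then let the radius tend to infinity.

\emph{The lower boundary.} We first check that $W$ is bounded near each real point. Use the local coordinate $\zeta$, or the appropriate square root at $\pm\ell$ and at the corner. Because $f$ is regular, this is a nonsingular isothermal coordinate for both the data and the model. In it the lengths $|\eta_i|$ vanish to first order on the same lines for both. Hence their ratios are bounded above and below, and $w$ is Lipschitz in the local coordinate. By Lemma~\ref{lem:axis}, $|V|$ and $\rho|\nabla\Phi_0|$ are bounded. Thus $W$ is bounded, and it suffices to find the limit of $\langle W,\partial_\rho\rangle$ at almost every real point.

On $(-\ell,\ell)$ the limit is $w$. Elsewhere $\rho\,\partial_\rho w\to0$, and we apply the isometry of Lemma~\ref{lem:axis} to both maps. They converge to points of $\mathcal{P}$ with coordinates $u$ and $u_0$. Since $\mathcal{P}$ is a totally geodesic product,
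\[
\langle V,\rho\,\partial_\rho\Phi_0\rangle\longrightarrow u-u_0 .
\]
By \eqref{eq:nocone}, $w\to2(u-u_0)$, except on $(-\ell-\dd,-\ell)$, where $w\to2(u-u_0)-\gamma$. So the upward flux through the lower boundary tends to $\int_{-\ell}^\ell w\,dz-\gamma\dd$.

\emph{The outer boundary.} The flux is conformally invariant, so we compute it in the coordinate $x=\sqrt{2\zeta}$. By Lemma~\ref{lem:infinity}, $|V|=O(r^{-\tau})$ and
\[
w=(\sigma+\beta)-(\sigma_0+\beta_0),\qquad 2\langle V,\partial_r\Phi_0\rangle=\frac{3(\beta-\beta_0)}{r}+O(r^{-1-2\tau}).
\]
Since $\partial_r\rho=2\rho/r$, the radial component of $W$ is the integrand of \eqref{eq:mass} for the data, minus that for the model, plus $O(r^{1-2\tau})$. The flux therefore tends to $\frac34(\M-\M_0)$, and \eqref{eq:comparison} follows from \eqref{eq:divW}.
\end{proof}

\section{Construction of the curve}\label{sec:weak}

\subsection{An extremal exterior map}
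In this section we use only the superharmonicity of $\lambda$ and properties III) and IV).

\begin{theorem}\label{thm:curve}
Let $\ell_*:[0,\infty)\to(0,\infty)$ be continuous and nondecreasing. There is an exterior map $f$ with $\ell=\ell_*(\dd(f))$ such that
\begin{equation}\label{eq:curve}
\liminf_{\HH\ni\zeta\to z}\lambda_f(\zeta)\ \ge\ \log\frac{L}{2\ell}\qquad\text{for all }z\in(-\ell,\ell).
\end{equation}
\end{theorem}

\begin{proof}
Put $\ell_1=\ell_*(0)$ and $\ell_2=\ell_*(|\xi_c|)$. The map
\begin{equation}\label{eq:start}
f^{\epsilon}(\zeta)=\tfrac12\big(\zeta+\sqrt{\zeta^2-4\epsilon^2}\big)
\end{equation}
has $\ell=2\epsilon$ and image $\{|\xi|>\epsilon\}$. At the point mapped to $\epsilon e^{i\vartheta}$ its derivative has modulus $1/(2\sin\vartheta)$. So for small $\epsilon$, III) gives
\begin{equation}\label{eq:startbound}
e^{\lambda_{f^\epsilon}}\ge\frac{c_0}{2\epsilon}\qquad\text{on }(-2\epsilon,2\epsilon).
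\end{equation}
Fix $\epsilon$ so small that this holds, $2\epsilon\le\ell_1$, and $c_0/\epsilon\ge L/\ell_1$.

Let $\mathcal{F}$ be the set of exterior maps which omit $\{|\xi|<\epsilon\}$ and have $2\epsilon\le\ell\le\ell_2$. It is compact, by the compactness of normalized univalent functions \cite[Ch.~1]{Pom92}. For $0<L'\le L$ put
\[
c(f)=\log\frac{L'}{2\max\{\ell(f),\ell_1\}} .
\]
Let $\mathcal{S}(L')$ consist of those $f\in\mathcal{F}$ for which $\ell(f)\le\ell_*(\dd(f))$ and
\begin{equation}\label{eq:super}
\liminf_{\HH\ni\zeta\to z}\lambda_f(\zeta)\ \ge\ c(f)\qquad\text{for all }z\in(-\ell,\ell).
\end{equation}
This set contains $f^\epsilon$.

\emph{Step 1: uniform estimates.} Below, $C$ denotes constants independent of $f$ and $L'$. The maps in $\mathcal{F}$ send $\{|z|\le2\ell_2,\ 0<\rho\le2\ell_2\}$ into a fixed compact subset of $\overline\HH\setminus\{0\}$. Koebe's distortion theorem gives $|f''/f'|\le3/\rho$, and the Schwarz--Pick lemma gives $|f'|\le(\im f)/\rho$. By III), on this rectangle,
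\begin{equation}\label{eq:crude}
|\nabla\lambda_f|\le\frac C\rho,\qquad \lambda_f\ge-C(1+|\log\rho|).
\end{equation}
The second bound follows from the first by integrating down from the top side, where $\lambda_f$ is bounded because $\mathcal{F}$ is compact.

Let $f\in\mathcal{S}(L')$, $|z|<\ell$, and $\delta=(\ell-|z|)/2$. On the semicircle $z+\delta e^{i\vartheta}$,
\[
c(f)-\lambda_f\le C\big(1+|\log\delta|+|\log\sin\vartheta|\big).
\]
Let $H\ge0$ be the harmonic function on the enclosed half-disc with this integrable right side as its values on the arc, and with value $0$ on the diameter. The function $\lambda_f-c(f)+H$ is superharmonic, and by \eqref{eq:super} its lower limit at every boundary point is nonnegative. So it is nonnegative. Estimating $H$ by scaling, we obtain
\begin{equation}\label{eq:barrier}
\lambda_f(z+i\rho)\ \ge\ c(f)-C(1+|\log\delta|)\frac\rho\delta\qquad\text{for }0<\rho\le\frac\delta2 .
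\end{equation}
This estimate passes to limits, and it implies \eqref{eq:super}. Hence $\mathcal{S}(L')$ is compact.

\emph{Step 2: pushing the curve outward.} Fix $L'<L$, and let $f$ maximize $\ell$ on $\mathcal{S}(L')$. We claim that $\ell=\ell_*(\dd(f))$. Suppose instead that $\ell<\ell_*(\dd(f))$.

For $0<\kappa\le\frac12$, the function
\[
\Psi(\zeta)=(1-\kappa)\zeta+\kappa\sqrt{\zeta^2-1}
\]
maps $\mathbb{C}\setminus[-1,1]$ conformally onto the exterior of the ellipse with semi-axes $1-\kappa$ and $\kappa$. For real $|\zeta|>1$ we have $\Psi'>1$ and $|\Psi(\zeta)|<|\zeta|$. On the upper side of $(-1,1)$ we have $|\Psi'|\ge1-\kappa$. Also $|\Psi'(\zeta)|\to\infty$ as $\zeta\to\pm1$. Therefore
\[
K_\kappa=\big\{\Psi(\zeta+i0):\ -1<\zeta<1,\ |\Psi'(\zeta+i0)|\le2\big\}
\]
is a compact subset of $\HH$. We assert the following.
\begin{itemize}
\item[$(*)$] For $z_0\in(-\ell,\ell)$, there is no sequence $z_n\to z_0$, $\varepsilon_n\downarrow0$ such that $\lambda_f\ge c(f)-\log(1-\kappa)$ on $z_n+\varepsilon_nK_\kappa$.
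\end{itemize}

Suppose there were, and put $\Psi_n(\zeta)=z_n+\varepsilon_n\Psi((\zeta-z_n)/\varepsilon_n)$. The composition $f_n=f\circ\Psi_n$ is univalent outside a real interval $I_n$ of length greater than $2\ell$. After centering $I_n$, it is an exterior map, and $f_n\to f$. Thus for large $n$,
\[
\ell<\ell(f_n)<\ell_*(\dd(f_n))\le\ell_2,\qquad c(f_n)\le c(f),
\]
where we used \eqref{eq:dbound}. By \eqref{eq:super}, we also have $\lambda_f\ge c(f)-\log2$ near $z_0$.

We check \eqref{eq:super} for $\lambda_{f_n}=\lambda_f\circ\Psi_n+\log|\Psi_n'|$ at each interior point $z$ of $I_n$. If $|z-z_n|>\varepsilon_n$, then $\Psi_n(z)\in(-\ell,\ell)$ and $\Psi_n'(z)>1$, so it follows from \eqref{eq:super} for $f$. If $|z-z_n|\le\varepsilon_n$ and $2<|\Psi_n'(z)|\le\infty$, it follows from $\lambda_f\ge c(f)-\log2$. At the remaining points $\Psi_n(z)\in z_n+\varepsilon_nK_\kappa$ and $|\Psi_n'(z)|\ge1-\kappa$, so it follows from the choice of the sequence. Hence $f_n\in\mathcal{S}(L')$, contradicting the maximality of $\ell$. This proves $(*)$.

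\emph{Step 3: a short path.} By \eqref{eq:crude}, the values of $\lambda_f$ on $z+\varepsilon K_{1/2}$ differ from $\lambda_f(z+i\varepsilon)$ by at most $C$. So $(*)$ with $\kappa=\frac12$ shows that $\lambda_f$ is bounded above near each point of $(-\ell,\ell)$.

Near such a point $f$ and $e^{\lambda\circ f}$ are bounded, and hence so is $1/f'$, by \eqref{eq:super}. By the theorems of Fatou and F.~and M.~Riesz, $f$ and $1/f'$ have nontangential limits at almost every $z_0\in(-\ell,\ell)$, and the limit of $1/f'$ is nonzero. Since $e^\lambda$ is continuous, $e^{\lambda_f}$ has a nontangential limit at these points. The sets $z_0+\varepsilon K_\kappa$ approach $z_0$ nontangentially, so $(*)$ for arbitrarily small $\kappa$ shows that this limit is at most $e^{c(f)}$. By dominated convergence, every compact interval $I\subset(-\ell,\ell)$ satisfies
\begin{equation}\label{eq:short}
\lim_{\rho\to0}\int_Ie^{\lambda_f(z+i\rho)}dz\ \le\ 2\ell e^{c(f)}\ \le\ L' .
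\end{equation}

Near $\pm\ell$ the map $f$ is bounded and univalent, so $|f'|^2$ is integrable there, and hence so is $e^{2\lambda_f}$. By the Cauchy--Schwarz inequality, there are small semicircles centered at $-\ell$ and $\ell$ whose lengths in the metric $e^{\lambda_f}|d\zeta|$ are each less than $(L-L')/3$. Start at the outer endpoint of the first semicircle and follow it until it comes back down to a small height $\rho$. Cross horizontally to the second semicircle, and follow that to its outer endpoint. By \eqref{eq:short}, the image of this path under $f$ has length less than $L$ when $\rho$ is small. It joins the negative axis to the positive axis, contradicting IV). This proves the claim of Step~2.

\emph{Step 4: the limit.} Let $L'\uparrow L$ and take a convergent subsequence of maximizers. The limit has $\ell=\ell_*(\dd)\ge\ell_1$, and it satisfies \eqref{eq:barrier} with $c(f)=\log(L/2\ell)$. This gives \eqref{eq:curve}.
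\end{proof}

\subsection{Approximation by smooth curves}
The boundary of $f(\HH)$ may be irregular, so we replace it by nearby equipotential curves. For $a>0$ define an exterior map $f_a$ with $\ell(f_a)=\ell_a:=e^a\ell$ by
\[
f_a(\ell_a\cosh\omega)=f\big(\ell\cosh(\omega+a)\big),\qquad\operatorname{Re}\omega>0 .
\]

\begin{lemma}\label{lem:smoothing}
Let $f$ be the map constructed above. For small $a$, the map $f_a$ is regular, and $\dd(f_a)=0$ if and only if $\dd(f)=0$. Moreover $f_a\to f$ as $a\to0$, and
\begin{equation}\label{eq:fatou}
\liminf_{a\to0}\int_{-\ell_a}^{\ell_a}\lambda_{f_a}\,dz\ \ge\ 2\ell\log\frac{\A}{4\ell}.
\end{equation}
\end{lemma}

\begin{proof}
The convergence and the univalent extension are clear from the definition. For small $a$, the point $f_a(-\ell_a)=f(-\ell\cosh a)$ lies strictly to the left of $\xi_c$ if $\dd(f)=0$, and strictly to the right if $\dd(f)>0$. It remains to prove \eqref{eq:fatou}.

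For $0<\vartheta<\pi$ put $\zeta_a=z+i\rho=\ell\cosh(a+i\vartheta)$. Since $|\sinh(a+i\vartheta)|\ge\sin\vartheta$, the chain rule gives
\[
\lambda_{f_a}(\ell_a\cos\vartheta)\ \ge\ \lambda_f(\zeta_a)-a .
\]
If $\sinh a\ge\frac1{16}\sin\vartheta$, then $\rho\ge\frac\ell{16}\sin^2\vartheta$ and we use \eqref{eq:crude}. Otherwise $\ell^2-z^2\ge\frac12\ell^2\sin^2\vartheta$, so that $\delta=(\ell-|z|)/2\ge\frac\ell8\sin^2\vartheta\ge2\rho$, and we use \eqref{eq:barrier}. In both cases
\[
\lambda_f(\zeta_a)\ge-C(1+|\log\sin\vartheta|),
\]
uniformly for small $a$. Now \eqref{eq:fatou} follows from Fatou's lemma, \eqref{eq:curve} and $L=\A/2$.
\end{proof}

\section{Proof of the Penrose inequalities}\label{sec:proof}

Given $\ell_*$, take $f$ from Theorem~\ref{thm:curve} and apply Proposition~\ref{prop:comparison} to $f_a$. As $a\to0$, the model for $f_a$ converges to the model for $f$. By \eqref{eq:modelhorizon} and \eqref{eq:fatou},
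\begin{equation}\label{eq:master}
\M\ \ge\ \M_0-\frac43\gamma\dd+\frac83\,\ell\log\frac{\A}{\A_0},\qquad \ell=\ell_*(\dd),\quad\dd=\dd(f).
\end{equation}

\subsection*{The inequality of Theorem~\ref{thm:main}.}
Here $\dd=0$, and we may take $\ell_*$ to be any positive constant. As $\ell\to0$, the area $\A_0$ stays bounded and $\M_0\to\M_*$. So \eqref{eq:master} gives $\M\ge\M_*\ge2|q|$. If $\A>\A_*$, choose $\ell$ so that $\A_0=\A$; then $\M\ge\M_0$. The function $\M^3-3q^2\M$ increases on $[2|q|,\infty)$, and \eqref{eq:main} is an equality for $(\M_0,\A_0)$. If $\A_*>0$, it is also an equality for $(\M_*,\A_*)$. This proves \eqref{eq:main} for $\A\ge\A_*$, as well as the last assertion of Remark~\ref{rmk:range}.

\subsection*{The inequality of Theorem~\ref{thm:ring}.}
We cannot prescribe $\dd$, so we choose $\ell_*$ to make $\A_0=\A$ for every value of $\dd$. Conically singular rings with fixed area and angular momentum were used in a similar way to study radial stability in \cite{EEV06}.

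Put $\Lambda=j_1^2/\A^2$, $t=\dd/s\in[0,1)$ and $P=p/s$. By \eqref{eq:ringdata}, the models with $\A_0=\A$ and the given $j_1$ form the curve
\[
P=1+\Lambda(1-t)^3,\qquad (2\ell)^3=\frac{\A^2}{8P(P-t)},\qquad \dd=\frac{2\ell t}{1-t}.
\]
Along it $\ell$ increases, and $\dd$ increases from $0$ to $\infty$ with $\dd'>0$, where primes denote $t$-derivatives. This defines a continuous increasing function $\ell=\ell_*(\dd)$. By \eqref{eq:master}, there is a $t\in[0,1)$ with
\begin{equation}\label{eq:E}
\M\ \ge\ \mathcal{E}(t):=2(p-\dd)-\frac23\,\dd\log\frac{p\dd}{s^2}.
\end{equation}
The function $\mathcal{E}$ is continuous on $[0,1)$, and $\mathcal{E}(0)^3=\A^2+j_1^2$.

Since $j_1$ and $\A_0$ are constant along the curve, \eqref{eq:ringdata} gives
\[
0=\frac{(j_1^2)'}{8p(p-\dd)}+(s-\dd)(\log\A_0^2)'=3p'-4\dd'-\dd\,\frac{p'}p+2\dd\,\frac{s'}s .
\]
Consequently
\[
\mathcal{E}'=-\tfrac23\,\dd'\log(tP),\qquad tP-1=(1-t)\big(\Lambda t(1-t)^2-1\big).
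\]
Thus $\mathcal{E}$ increases near $t=1$, and it attains its minimum either at $t=0$ or at a root of $\Lambda t(1-t)^2=1$. At such a root $\gamma=0$ and $P=1/t$, so
\[
\frac{\mathcal{E}(t)^3}{\A^2}=\frac{(P-t)^2}{P(1-t)^3}=\frac{(1+t)^2}{t(1-t)}=1+\Lambda+\frac{t(1-2t)}{(1-t)^2}.
\]
This is at most $1+\Lambda$ exactly when $t\ge\frac12$. A root in $[\frac12,1)$ exists exactly when $\Lambda\ge8$, and it is then unique. This proves \eqref{eq:ring} for $\Lambda\ge8$, and $\M^3\ge\A^2+j_1^2$ for $\Lambda<8$.

\subsection*{The case of equality.}
Suppose that equality holds in one of these inequalities. For spherical type, assume first that $\A>\A_*$. Then \eqref{eq:master} is an equality, with $\A_0=\A$. So the last integral in \eqref{eq:comparison}, taken for $f_a$, tends to $0$. The distance functions $|V|$ for $f_a$ converge locally uniformly in $\HH$ to the one for $f$, which is therefore constant. It tends to $0$ at infinity by Lemma~\ref{lem:infinity}. Hence
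\[
\Phi_f=\Phi_0,\qquad \RR_f=0\qquad\text{on }\HH .
\]

It follows that $w=\lambda_f-\lambda_0$ is harmonic. Far out on the axis, $w$ extends smoothly as an even function of $\rho$, and it vanishes on the axis by \eqref{eq:nocone}. A harmonic function with zero Cauchy data is zero, so $w\equiv0$. Thus $f$ is an isometry from the open orbit space of the model onto $f(\HH)$, for both $h$ and $\hat h$.

In particular $f$ extends continuously to the model horizon. The image of that horizon is a path from the negative to the positive axis, of length at most $\A_0/2=L$, and it contains the boundary of $f(\HH)$ in $\HH$. By IV) this path misses the interior of $Q$. That interior is connected, so it lies in $f(\HH)$. If $f(\HH)$ were larger, it would contain an open subset of the half-strip, where $d\Phi$ has rank at most one. This is impossible, because $\Phi_0$ is real analytic and has rank two near infinity.

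Hence $f(\HH)$ is exactly the interior of $Q$. By Lemma~\ref{lem:reduction}, the data are isometric to the canonical slice of the model away from the axes and the boundary, and the isometry extends to the completions. For ring type this forces $\dd>0$. The parameter $t$ in \eqref{eq:E} is then an interior minimum point of $\mathcal{E}$. So $\gamma=0$, $t\ge\frac12$ and $\Lambda\ge8$. In particular the inequality is strict for $\Lambda<8$.

Next we exclude equality in \eqref{eq:main} when $\A=\A_*$. In that case $\M=\M_*>0$. Apply Proposition~\ref{prop:comparison} to the regular maps \eqref{eq:start}, which converge to the identity as $\epsilon\to0$. By \eqref{eq:startbound} and \eqref{eq:modelhorizon}, $w$ is bounded below on $(-2\epsilon,2\epsilon)$ uniformly in $\epsilon$. So the last integral in \eqref{eq:comparison} again tends to $0$. The models converge on $\HH$ to the extremal solution, which is given by the same formulas with $\M_0=\M_*$. Its map $\Phi_*$ is real analytic and satisfies Lemma~\ref{lem:infinity}. As before we get $\Phi=\Phi_*$, now on all of $\HH$, and the rank of $d\Phi$ on the half-strip gives a contradiction.

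Conversely, the canonical slices named in the two theorems give equality, so we need only check that their horizons are strictly area minimizing. For charged Myers--Perry this follows from the mean convex foliation given by \eqref{eq:MPdet}. For an Emparan--Reall ring, the outermost area minimizing enclosure of the horizon is an invariant minimal hypersurface. Since $k$ has only mixed components, both of its null expansions vanish. Such a hypersurface cannot meet the domain of outer communications \cite{CGS09}, so it is the horizon itself. Theorems~\ref{thm:main} and~\ref{thm:ring} follow. \qed

\end{document}
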